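# Matrix decomposition factor analysis in growing dimension: asymptotic normality, sharp thresholds, and the sparse estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terada proved that matrix decomposition factor analysis (MDFA) is consistent and asymptotically normal when the number $p$ of variables is fixed. We let $p$ grow with the sample size $n$ and allow weak factors. The estimated loadings behave to first order as if the factors were observed. The estimated unique variances have a downward bias of exact order $\min(p/n,1)$. They are consistent exactly when $p=o(n)$, and within that range they have a centred normal limit exactly when $p=o(\sqrt n)$. A simple correction removes the bias. We also prove a rate for $\ell_0$-constrained MDFA, a problem Terada left open, and show that its bias term cannot be improved.

## 1. Background and previous results

Let $x_i=\mu+\Lambda f_i+\varepsilon_i\in\mathbb R^p$ for $i\le n$, with $\Lambda\in\mathbb R^{p\times m}$ and $\operatorname{Cov}\varepsilon_i=D=\operatorname{diag}(d_j)$. Let $S$ be the sample covariance matrix with divisor $n$.

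MDFA is due to Kiers (see Sočan [1]) and de Leeuw [2]. Terada [3] showed that, for $n>p+m$, it minimises the squared Bures–Wasserstein distance

$$
d_{\rm BW}^2(S,\Sigma)=\operatorname{tr}S+\operatorname{tr}\Sigma-2\operatorname{tr}(S^{1/2}\Sigma S^{1/2})^{1/2},\qquad \Sigma=\Gamma\Gamma^\top+\Psi^2, \tag{1}
$$

over $\Gamma\in\mathbb R^{p\times m}$ and diagonal $\Psi$. We take this as the definition for all $n$ and $p$. Throughout, $(\hat\Lambda,\hat\Psi)$ is any measurable global minimiser, with no bounds imposed on the parameters, and $\hat D=\hat\Psi^2=\operatorname{diag}(\hat d_j)$.

The best previous result for MDFA is Terada's. For fixed $p$ and a compact parameter set, he proves strong consistency. He proves asymptotic normality under finite fourth moments, the Anderson–Rubin identifiability condition [4], a triangular normalisation of $\Lambda$, and a nonsingular Hessian. Yamashita [5] carries formulation (1) over to structural equation models. I know of no previous statistical guarantee for MDFA with $p\to\infty$.

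High-dimensional theory does exist for other estimators. Bai and Li [6] treat maximum likelihood, and Poignard and Terada [7] treat penalised estimators. Fan, Yan and Zheng [8] treat principal components with sub-Gaussian, possibly correlated noise. In the notation below, they require $\ell\gtrsim(1+p/n)\log\max(n,p)$. None of these results covers (1).

## 2. New results

**Notation.** For a matrix $\Gamma$, write $\Gamma_j=\Gamma^\top e_j$. Write $\Gamma_J$ for the submatrix of rows in $J$, and $P_\Gamma$ for the projector onto the column space. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. Put $\operatorname{dist}(A,B)=\min_O\|A-BO\|_F$ over orthogonal $O$, and call $A,B$ *aligned* if $O=I$ attains the minimum. "Whp" means with probability tending to one. For $X\ge0$, $X\asymp_Pa$ means that $X/a$ and $a/X$ are both $O_P(1)$.

**Assumptions.** The number $m$ is fixed and $n\to\infty$. The dimension, the loadings and the noise law may depend on $n$.

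- The $f_i$ are i.i.d. from a fixed law with mean zero, covariance $I_m$ and finite fourth moments.
- The $\varepsilon_i$ are i.i.d., independent of the factors, and have independent centred coordinates.
- For fixed $M_0\ge1$ and $\alpha\in(0,1)$, we have $d_j\ge1/M_0$, $\mathbb E|\varepsilon_{ij}|^{4+\alpha}\le M_0$ and $\|\Lambda_j\|^2\le M_0$.

Put

$$
r=p/n,\qquad \ell=\sigma_m(\Lambda)^2\le M_0p,\qquad h_j=\|P_\Lambda e_j\|^2 .
$$

The *tall regime* means that either $r\to0$, or the noise is Gaussian and $r\le\gamma$ for a fixed $\gamma<1$. The positive constants $c,C,\ell_0$ depend only on $m,M_0,\alpha$ and, where it appears, $\gamma$. The constant $\ell_0$ is sufficiently large.

Let $S_f$ be the sample covariance matrix of the factors. An oracle that observes and standardises the factors would use

$$
A=\frac1n\sum_i(x_i-\bar x)(f_i-\bar f)^\top S_f^{-1/2}.
$$

Define the corrected unique variances and the size of the correction by

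$$
\tilde d_j=S_{jj}-\|\hat\Lambda_j\|^2,\qquad b_j=\tilde d_j-\hat d_j .
$$

**Theorem 1 (rates for every ratio $p/n$).** Suppose $\ell\ge\ell_0(1+r)$.

(a) We have

$$
\operatorname{dist}(\hat\Lambda,A)^2=O_P\Big(\frac{r(1+r)}{\ell}\Big),\quad \operatorname{dist}(\hat\Lambda,\Lambda)^2=O_P(r),\quad \frac1p\sum_j|\tilde d_j-d_j|=O_P(n^{-1/2}).
$$

(b) Every $b_j$ is nonnegative. If $p\to\infty$, then $p^{-1}\sum_jb_j\asymp_P\min(r,1)$.

(c) $\max_j|\hat d_j-d_j|\to0$ in probability if and only if $p=o(n)$. In that case the maximum is $O_P(\sqrt r)$.

**Theorem 2 (asymptotic normality).** Suppose $\ell/(1+r)\to\infty$, and rotate $\hat\Lambda$ to be aligned with $A$. There are deterministic sets $\mathcal J_n\subset[p]$ with $|\mathcal J_n|/p\to1$ for which the following holds. Let $j=j_n$ be a deterministic sequence satisfying one of these conditions:

- (i) $j\in\mathcal J_n$;
- (ii) $ph_j=o(\ell)$ and $p^2=o(n\ell)$;
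- (iii) $ph_j=o(\ell)$, the noise is Gaussian, and $r\le\gamma<1$.

Then

$$
\begin{aligned}
\sqrt n(\hat\Lambda_j-\Lambda_j)&=\frac1{\sqrt n}\sum_i\Big\{f_i\varepsilon_{ij}+\tfrac12(f_if_i^\top-I)\Lambda_j\Big\}+o_P(1),\\
\sqrt n(\tilde d_j-d_j)&=\frac1{\sqrt n}\sum_i(\varepsilon_{ij}^2-d_j)+o_P(1).
\end{aligned} \tag{2}
$$

In the tall regime, moreover, $b_j=O_P(r)$ and $b_j\ge cr$ whp. If $r\to0$, then

$$
b_j=(1+o_P(1))\,\frac{d_j}{n}\sum_{k\ne j}\frac{d_k^2}{(d_j+d_k)^2}. \tag{3}
$$

The condition $ph_j=o(\ell)$ holds for every $j$ if $\ell/\sqrt p\to\infty$ or if $\max_jh_j=O(1/p)$. For pervasive factors, meaning $\ell\asymp p$, case (ii) covers every variable whenever $p=o(n)$. In case (iii), $\ell$ may diverge arbitrarily slowly. No bound on the condition number of $\Lambda$ is needed.

**Corollary (the $\sqrt n$ threshold).** In Theorem 2, suppose that $d_jI+\frac14\operatorname{Cov}(f_1f_1^\top\Lambda_j)\to\Omega$ and $\operatorname{Var}(\varepsilon_{1j}^2)\to v$. Then the left sides of (2) converge jointly to independent $\mathcal N(0,\Omega)$ and $\mathcal N(0,v)$ variables. In the tall regime, $\sqrt n(\hat d_j-d_j)$ has a centred normal limit if and only if $p=o(\sqrt n)$.

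*Proof.* The two sums in (2) are uncorrelated, and the squared summands are uniformly integrable. Lindeberg's theorem gives the first claim. If $p=o(\sqrt n)$, then $\sqrt n\,b_j=o_P(1)$. Otherwise $\sqrt n\,b_j$ exceeds a positive constant whp along a subsequence, so any limit law has a negative median. ∎

**Theorem 3 (uniqueness and exact shrinkage).** In the tall regime with $\ell\ge\ell_0$, whp the pair $(\hat\Lambda\hat\Lambda^\top,\hat D)$ is unique and $\min_j\hat d_j\ge c$. If also the noise is Gaussian, $D=dI$ and $r\to r_0\in(0,1)$, there are deterministic numbers $\kappa_n$ such that

$$
\sum_j(\hat d_j-\kappa_n^2d)^2=O_P(1),\qquad \kappa_n\to\int\sqrt x\,d\mathrm{MP}_{r_0}(x)<1 .
$$

Here $\mathrm{MP}_{r_0}$ is the Marchenko–Pastur law with ratio $r_0$ and mean one.

As $r_0\uparrow1$, the shrinkage factor tends to $64/(9\pi^2)\approx0.72$. The same integral appears in Montanaro's work on distinguishing random quantum states [9].

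**Theorem 4 (sparse MDFA).** Let the noise be Gaussian, and let $\Lambda$ have at most $s\le p$ nonzero entries. Suppose that $a_s:=\sqrt{s\log(ep/s)/n}\to0$, that $\ell\ge\ell_0$, and that either $r=O(1)$ or $\log p=O(\ell)$. Let $\hat\Lambda$ come from minimising (1) subject to $\|\Gamma\|_0\le s$. Then

$$
\operatorname{dist}(\hat\Lambda,\Lambda)=O_P\Big(a_s+\frac{\min(r,1)}{\sqrt\ell}\Big).
$$

The second term cannot be improved in general. If $m=1$, $r\le\gamma<1$, $\ell\to\infty$ and $a_s=o(r/\sqrt\ell)$, then $\operatorname{dist}(\hat\Lambda,\Lambda)\ge cr/\sqrt\ell$ whp.

**Scope.** Like Terada's theorems, these results concern global minimisers. They assume more than his do about the noise, and they need a minimum factor strength. Section 9 returns to his exact setting and removes two of his hypotheses.

The proofs show that the fitted residual covariance is a controlled low-rank perturbation of the oracle's residual covariance. In the tall regime, this turns the first-order conditions into equations between well-conditioned matrices, however large the loadings matrix is.

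## 3. Deterministic analysis

Let $Y$ be the centred data matrix divided by $\sqrt n$. Let $F_0$ have rows $n^{-1/2}(f_i-\bar f)^\top S_f^{-1/2}$, which is well defined whp. Then $F_0^\top F_0=I$ and $A=Y^\top F_0$. Put

$$
N=Y-F_0A^\top,\qquad W=N^\top N,\qquad\text{so that}\qquad F_0^\top N=0,\qquad S=AA^\top+W .
$$

Append zero rows to $Y$, $F_0$ and $N$ so that they have at least $p+m$ rows.

Let $\mathcal C$ be either $\mathbb R^{p\times m}$ (the *dense* problem) or the set of all rotations of matrices with at most $s$ nonzero entries. Adding these rotations does not change the sparse problem.

For $Z=[F,E]$ with orthonormal columns and $\Phi=[\Gamma,\Psi]$, expanding the square gives (cf. [3, 10])

$$
\|Y-Z\Phi^\top\|_F^2=\operatorname{tr}S+\|Y^\top F-\Gamma\|_F^2-\|Y^\top F\|_F^2+\|\Psi\|_F^2-2\langle Y\Psi,E\rangle . \tag{4}
$$

The minimum over $Z$ is $\operatorname{tr}S+\|\Phi\|_F^2-2\|Y\Phi\|_*$, which equals (1). So $\hat\Phi=[\hat\Lambda,\hat\Psi]$ and some $\hat Z=[\hat F,\hat E]$ jointly minimise (4) subject to $\Gamma\in\mathcal C$. Define

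$$
B=Y^\top\hat F,\quad \hat Y=Y-\hat FB^\top,\quad V=\hat Y^\top\hat Y=S-BB^\top,\quad K=AA^\top-BB^\top=V-W .
$$

By (4), $\hat\Lambda$ is a nearest point to $B$ in $\mathcal C$, and $\hat\Psi_{jj}=\langle\hat Ye_j,\hat Ee_j\rangle$. Hence

$$
b_j:=V_{jj}-\hat d_j=\|(\hat Y-\hat E\hat\Psi)e_j\|^2\ge0,\qquad \hat d_j+\|B_j\|^2\le S_{jj}. \tag{5}
$$

In the dense problem $\hat\Lambda=B$, so $\tilde d_j=V_{jj}$ and this $b_j$ agrees with the earlier one.

The first lemma is a version of a known Procrustes inequality [11].

**Lemma 1.** Let $A,B$ be aligned matrices with $m$ columns. Put $\Delta=A-B$ and $K=AA^\top-BB^\top$. Then

$$
\sigma_m(A)\|\Delta\|_F\le\|\Delta A^\top\|_F\le\sqrt2\|K\|_F\le2\sqrt m\|K\| .
$$

*Proof.* Alignment makes $A^\top B$ symmetric and positive semidefinite. With $H=A+B$, the matrix $\Delta^\top H$ is therefore symmetric, and $H^\top H\succeq A^\top A$. Since $2K=H\Delta^\top+\Delta H^\top$,

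$$
2\|K\|_F^2=\|\Delta H^\top\|_F^2+\|\Delta^\top H\|_F^2\ge\|\Delta A^\top\|_F^2 .
$$

Finally, $K$ has rank at most $2m$. ∎

**Lemma 2 (global localisation).** Let $\Lambda^0\in\mathcal C$, and let $J$ contain the indices of all nonzero rows of $\hat\Lambda$ and $\Lambda^0$. Put

$$
\rho_J=\|A_J-\Lambda^0_J\|_F,\qquad \nu^2=\max\{\|W_{JJ}\|,\max_jS_{jj}\},\qquad \zeta=\frac{\sqrt n\max_{j\notin J}\|A_j\|}{\sigma_m(A_J)},
$$

with $\zeta=0$ if $J=[p]$. Then $\|K_{JJ}\|\le C\{\rho_J^2+\nu^2(1+\zeta^2)\}$, where $C$ depends only on $m$.

*Proof.* The columns of $N$ lie in the orthogonal complement of $F_0$, which has dimension at least $p$. So there is $E_0\perp F_0$ with orthonormal columns and $\langle Y\hat\Psi,E_0\rangle=\|N\hat\Psi\|_*$.

Put $H=(I-\hat F\hat F^\top)F_0$. Since $\hat E\perp\hat F$,

$$
\langle Y\hat\Psi,\hat E\rangle\le\|N\hat\Psi\|_*+\sqrt m\|HA^\top\hat\Psi\|_F .
$$

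Compare (4) at the minimiser with (4) at $(\Lambda^0,\hat\Psi,F_0,E_0)$. Rows outside $J$ cancel between the second and third terms of (4), and we obtain

$$
\operatorname{tr}K_{JJ}=\|A_J\|_F^2-\|B_J\|_F^2\le\rho_J^2+2\sqrt m\|HA^\top\hat\Psi\|_F .
$$

Let $z=\|HA_J^\top\|_F\ge\sigma_m(A_J)\|H\|$. By (5), $\|\hat\Psi\|\le\nu$. As $Y$ has rank at most $n$,

$$
\|\hat\Psi\|_F^2=\langle Y\hat\Psi,\hat E\rangle\le\sqrt n\|Y\hat\Psi\|_F\le\sqrt n\,\nu\|\hat\Psi\|_F .
$$

Splitting the columns into $J$ and $J^c$ now gives $\|HA^\top\hat\Psi\|_F\le\nu z(1+\zeta)$. The rank bound is not needed when $J=[p]$.

On the other hand, $V_{JJ}$ is the Gram matrix of $HA_J^\top+(I-\hat F\hat F^\top)N_{\cdot J}$. Thus

$$
\operatorname{tr}K_{JJ}=\operatorname{tr}V_{JJ}-\operatorname{tr}W_{JJ}\ge z^2-2\sqrt m\,\nu z-m\nu^2 .
$$

The two bounds give $z\le C\{\rho_J+\nu(1+\zeta)\}$. Finally, $\|K_{JJ}\|\le\max(\|V_{JJ}\|,\|W_{JJ}\|)\le(z+\nu)^2$. ∎

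Fix $M\ge1$. Call $(A,W)$ *regular* if

$$
M^{-1}I\preceq W\preceq MI,\qquad\max_j\|A_j\|^2\le M,\qquad\sigma_m(A)^2\ge\ell/2 .
$$

In the rest of this section, $\ell\ge\ell_0$ and constants depend only on $m$ and $M$. The results apply to every regular pair, since any such pair is realised by $Y=[A,W^{1/2}]^\top$ and $F_0=[I_m,0]^\top$.

**Lemma 3 (well-conditioned equations).** Let $(A,W)$ be regular, and suppose $\rho:=\|A-\Lambda^0\|_F\le M$ for some $\Lambda^0\in\mathcal C$. Then $\sigma_m(B)^2\ge\ell/4$ and

$$
\|K\|\le C,\qquad\max_j(\|A_j\|+\|B_j\|)\le C,\qquad\|B-\hat\Lambda\|_F\le\rho+\operatorname{dist}(A,B). \tag{6}
$$

Moreover, there is a symmetric matrix $T$ such that

$$
cI\preceq T,\hat D\preceq CI,\qquad T_{jj}=1\ \text{ for all }j,\qquad T\hat\Lambda=B,\qquad T\hat DT=W+K . \tag{7}
$$

*Proof.* The bounds (6) follow from Lemma 2 with $J=[p]$, from (5), and from the nearest-point property. Lemma 1 gives $\operatorname{dist}(A,B)\le C\ell^{-1/2}$, so $\|B-\hat\Lambda\|_F\le C$. Hence $B$ and $\hat\Lambda$ have bounded rows and satisfy $\sigma_m^2\ge\ell/4$. In particular, $\|P_{\hat\Lambda}e_j\|\le C\ell^{-1/2}$.

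The matrix $\hat\Sigma=\hat\Phi\hat\Phi^\top$ is nonsingular. Otherwise, since $S\succeq M^{-1}I$, replacing $\hat D$ by $\hat D+tI$ would change (1) by at most $pt-2\sqrt{t/M}$. This is negative for small $t>0$.

The gradient of (1) in $\Sigma$ at $\hat\Sigma$ is $I-T$, where

$$
T=S^{1/2}(S^{1/2}\hat\Sigma S^{1/2})^{-1/2}S^{1/2}\succ0,\qquad T\hat\Sigma T=S .
$$

This $T$ is the optimal transport map [12]. Optimality in $\hat d_j\ge0$ gives $T_{jj}\le1$, with equality if $\hat d_j>0$.

Since $\hat Z$ maximises $\langle Y\hat\Phi,Z\rangle$, we have $\hat Z^\top Y\hat\Phi=(\hat\Phi^\top S\hat\Phi)^{1/2}=\hat\Phi^\top T\hat\Phi$. As $\hat\Phi$ has full row rank, $Y^\top\hat Z=T\hat\Phi$. Therefore $B=T\hat\Lambda$ and $V=S-BB^\top=T\hat DT$.

*Bounds on $\hat D$.* The upper bound is in (5). For the lower bound, note that $(\hat\Sigma^{1/2}T\hat\Sigma^{1/2})^2=\hat\Sigma^{1/2}S\hat\Sigma^{1/2}\succeq M^{-1}\hat\Sigma$. The square root is operator monotone, so $\hat\Sigma^{-1/2}\preceq\sqrt M\,T$. For $v=(I-P_{\hat\Lambda})e_j$, Cauchy–Schwarz gives

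$$
\tfrac12\le(e_j^\top v)^2\le(\hat\Sigma^{-1/2})_{jj}\,v^\top\hat\Sigma^{1/2}v\le\sqrt M\|\hat\Psi v\|\le\sqrt M\big(\hat d_j^{1/2}+C\ell^{-1/2}\big).
$$

Thus $\hat d_j\ge c$, and so $T_{jj}=1$.

*Bounds on $T$.* Let $Tv=\tau v$ with $\|v\|=1$. Then $\tau^2v^\top\hat Dv=v^\top Vv\le C$, so $\tau\le C$. If $\tau\le1/2$, the identity

$$
(\tau-1)\hat\Lambda^\top v=(B-\hat\Lambda)^\top v \tag{8}
$$

gives $v^\top\hat\Sigma v\le C$. Then $\tau^2v^\top\hat\Sigma v=v^\top Sv\ge1/M$ gives $\tau\ge c$. ∎

The next lemma uses only the displayed relations, so it can later be applied to submatrices.

**Lemma 4 (operator-norm perturbation).** Suppose that $A,B,\hat\Lambda$ (with $m$ columns), symmetric $T,W$ and diagonal $\hat D$ satisfy (6) and (7), where $K=AA^\top-BB^\top$ and $\sigma_m(A)^2\ge\ell/2$. Put $R=T-I$. Then, for every diagonal $D$,

$$
\|K\|+\|R\|+\|\hat D-D\|+\sqrt\ell\operatorname{dist}(A,B)\le C(\|W-D\|+\rho).
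$$

*Proof.* Let $t=\operatorname{dist}(A,B)$, which is at most $C$ by Lemma 1. Let $\omega=\|W-D\|+\rho+t$. For every unit vector $v$,

$$
|v^\top Kv|=\big|\|A^\top v\|^2-\|B^\top v\|^2\big|\le t(2\|B^\top v\|+t).
$$

In particular, $|K_{jj}|\le Ct$. Since $R$ has zero diagonal, the diagonal of the last equation in (7) reads

$$
\hat d_j+(R\hat DR)_{jj}=d_j+O(\omega). \tag{9}
$$

Hence $\hat D\preceq D+C\omega I$.

Let $Tv=\tau v$ with $\|v\|=1$ and $|\tau-1|>\omega$. By (8), $\|\hat\Lambda^\top v\|\le1$, so $\|B^\top v\|=\tau\|\hat\Lambda^\top v\|\le C$. Thus $|v^\top Kv|\le Ct$, and (7) yields

$$
(\tau^2-1)\,v^\top\hat Dv=v^\top(D-\hat D)v+O(\omega). \tag{10}
$$

The right side is at least $-C\omega$. Therefore $-C_1\omega I\preceq R\preceq C_2I$ for constants $C_1,C_2$.

It follows that $(R+C_1\omega I)(C_2I-R)\succeq0$. Taking diagonal entries and using $R_{jj}=0$ gives $(R^2)_{jj}\le C_1C_2\omega$.

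Now (9) gives $\|\hat D-D\|\le C\omega$. Then (10) gives $\|R\|\le C\omega$, and so $\|K\|=\|T\hat DT-W\|\le C\omega$. By Lemma 1, $t\le C\omega\ell^{-1/2}\le\omega/2$. Hence $\omega\le2(\|W-D\|+\rho)$. ∎

We also record two consequences of (7):

$$
b_j=\|\hat D^{1/2}Re_j\|^2,\qquad(W+K-\hat D)e_j=(T\hat D+\hat d_jI)Re_j . \tag{11}
$$

**Lemma 5 (Frobenius stability).** For $i=1,2$, let $B_i\in\mathbb R^{p\times m}$ satisfy $\sigma_m(B_i)^2\ge\ell/4$. Let $D_i$ be diagonal and $T_i$ symmetric, with $cI\preceq D_i,T_i\preceq CI$. Put $V_i=T_iD_iT_i$, $P_i=P_{B_i}$ and $L=B_1B_1^\top-B_2B_2^\top$. Suppose that $T_1$ has unit diagonal and $T_1B_1=B_1$. Suppose also that $\|L\|$ and the row norms of $B_1$ are at most $C$. Put

$$
\eta=\|L+V_1-V_2\|_F+\|(T_2-I)P_2\|_F+\|\operatorname{diag}(T_2-I)\|_F .
$$

Then $\|L\|_F+\|D_1-D_2\|_F+\|V_1-V_2\|_F\le C\eta$.

*Proof.* Let $X=T_1-T_2$ and $z=\|L\|_F+\|D_1-D_2\|_F$. Expanding the left side verifies the identity

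$$
\operatorname{tr}(XT_2^{-1}XD_1)+\operatorname{tr}(XT_1^{-1}XD_2)=\langle T_2^{-1}-T_1^{-1},V_1-V_2\rangle-\langle X,D_1-D_2\rangle .
$$

The left side is at least $c\|X\|_F^2$. The last term on the right is at most $\eta z$ in absolute value. Replacing $V_1-V_2$ by $-L$ costs at most $C\eta\|X\|_F$.

Write $P_i^\perp=I-P_i$. By Lemma 1,

$$
\|P_i^\perp LP_i^\perp\|_*=\|P_i^\perp B_{3-i}\|_F^2\le\operatorname{dist}(B_1,B_2)^2\le C\|L\|_F^2/\ell . \tag{12}
$$

Also $\|(T_i^{-1}-I)P_i\|_F\le C\eta$. Together these give $|\langle T_i^{-1}-I,L\rangle|\le C(\eta z+z^2/\ell)$. Consequently

$$
\|X\|_F\le C\big(\eta+\sqrt{\eta z}+z\ell^{-1/2}\big).
$$

Next, the matrix

$$
T_1(D_1-D_2)T_1+L=(L+V_1-V_2)+(T_2D_2T_2-T_1D_2T_1)
$$

has Frobenius norm at most $y:=\eta+C\|X\|_F$. The matrices $T_1$ and $P_1$ commute. Multiply by $P_1^\perp T_1^{-1}$ on both sides, and use (12) and $\|L\|_F\le C$. This gives

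$$
\|P_1^\perp(D_1-D_2)P_1^\perp\|_F\le C(y+z/\ell).
$$

For diagonal $H$ we have $\|P_1H\|_F\le C\ell^{-1/2}\|H\|_F$, and so $\|P_1^\perp HP_1^\perp\|_F\ge\frac12\|H\|_F$. Also $\|L\|_F\le y+C\|D_1-D_2\|_F$. Hence

$$
z\le C\big(\eta+\sqrt{\eta z}+z\ell^{-1/2}\big).
$$

For $\ell\ge\ell_0$ this gives $z\le C\eta$. Finally, $\|V_1-V_2\|_F\le\eta+z$. ∎

In the dense problem we take $\Lambda^0=A$, so $\rho=0$. Any two minimisers for a regular pair then satisfy Lemma 5 with $\eta=0$. Thus $(\hat\Lambda\hat\Lambda^\top,\hat D)$ is unique, and $K=K(A,W)$ is a well-defined function of regular pairs. Lemma 5 also gives

$$
\|K(A,W)-K(A,W')\|_F\le C\|W-W'\|_F . \tag{13}
$$

## 4. Probabilistic estimates

We use the following published results.

- **Vershynin [13, Theorem 1.1].** Let $U$ be an $a\times b$ matrix with independent centred entries whose $(4+\alpha)$-th moments are at most $1$. For every deterministic $k\times a$ matrix $Q$, $\mathbb E\|QU\|\le C_\alpha\|Q\|(\sqrt k+\sqrt b)$.
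- **Davidson–Szarek [14, Theorem II.13].** For $a\ge b$, the singular values of a standard Gaussian $a\times b$ matrix lie within $\sqrt b+t$ of $\sqrt a$, with probability at least $1-2e^{-t^2/2}$.
- **Gaussian concentration.** A $1$-Lipschitz function of a standard Gaussian vector has variance at most $1$. It exceeds its mean by $t$ with probability at most $e^{-t^2/2}$.

Let $\mathcal E$ be the $n\times p$ noise matrix, and let $\Pi$ project onto the orthogonal complement of $1_n$ and $F_0$ in $\mathbb R^n$. Put $\Xi=n^{-1/2}\mathcal E^\top F_0$ and $W^0=\mathcal E^\top\mathcal E/n$. Then

$$
A=\Lambda S_f^{1/2}+\Xi,\qquad W=\mathcal E^\top\Pi\mathcal E/n=W^0-\bar\varepsilon\bar\varepsilon^\top-\Xi\Xi^\top . \tag{14}
$$

For Gaussian noise, orthogonal invariance shows that the rows of $\Xi$ are independent $\mathcal N(0,d_jI/n)$ vectors. It also gives

$$
W=n^{-1}D^{1/2}U^\top UD^{1/2}, \tag{15}
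$$

where $U$ is a standard Gaussian $(n-m-1)\times p$ matrix independent of $A$. From now on, $\delta=\|W-D\|$.

**Lemma 6.**

(a) We have $\delta=O_P(\sqrt r+r)$. Each of $\|\Xi\|_F^2$, $\|W-W^0\|_*$ and $\|A-\Lambda\|_F^2$ is $O_P(r)$. Also $\|\Xi\|_F^2\le C(1+r)$ whp.

(b) If $\ell\ge\ell_0(1+r)$, then $\sigma_m(A)^2\ge\ell/2$ whp. In the tall regime with $\ell\ge\ell_0$, the pair $(A,W)$ is regular whp for a suitable constant $M$.

(c) For every deterministic $j=j_n$, (2) holds with $A_j,W_{jj}$ in place of $\hat\Lambda_j,\tilde d_j$.

(d) Let $p\to\infty$. For every deterministic $j=j_n$ and all deterministic bounded weights $w_k$,

$$
\sum_{k\ne j}w_kW_{kj}^2=\frac{d_j}n\sum_{k\ne j}w_kd_k+o_P(r).
$$

*Proof.* (a) Given the factors, the $\|\Xi_j\|^2$ are independent, with means $md_j/n$ and second moments $O(n^{-2})$. Also $\mathbb E\|\bar\varepsilon\|^2\le Cr$ and $S_f-I=O_P(n^{-1/2})$. With (14) and the Markov and Chebyshev inequalities, this proves every claim except the bound on $\delta$.

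The diagonal of $W^0-D$ has Frobenius norm $O_P(\sqrt r)$. For the off-diagonal part we use the standard decoupling argument. That part equals four times the average, over all $J\subset[p]$, of the block $W^0_{JJ^c}$ padded with zeros. Applying Vershynin's theorem twice gives

$$
\mathbb E\|\mathcal E_{\cdot J}^\top\mathcal E_{\cdot J^c}\|\le C\sqrt p\,\mathbb E\|\mathcal E_{\cdot J}\|\le C\sqrt p(\sqrt n+\sqrt p).
$$

Dividing by $n$ proves the bound.

(b) This follows from (a) and (14). In the Gaussian case, use (15) and Davidson–Szarek to bound the spectrum of $W$.

(c) Insert into (14) the expansions

$$
S_f^{1/2}=I+\frac1{2n}\sum_i(f_if_i^\top-I)+O_P(1/n),\qquad \Xi_j=\frac1n\sum_if_i\varepsilon_{ij}+O_P(1/n).
$$

(d) Condition on the factors and on column $j$ of $\mathcal E$. The $W_{kj}$ with $k\ne j$ are then independent and centred. They have variances $d_kW_{jj}/n$ and fourth moments at most $CW_{jj}^2/n^2$. Apply Chebyshev's inequality and (c). ∎

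## 5. Proof of Theorem 1

An $O_P$ bound holds if every subsequence has a further subsequence along which it holds. We may therefore assume that either $r\to0$ or $r$ is bounded away from zero.

If $r\to0$, then Lemmas 3, 4 and 6 give $\|K\|+\|R\|+\|\hat D-D\|=O_P(\sqrt r)$. By (11), $\max_jb_j=O_P(r)$.

If $r$ is bounded away from zero, then $\|W\|$ and $\max_jS_{jj}$ are $O_P(r)$ by Lemma 6(a). Lemma 2 with $J=[p]$ and $\Lambda^0=A$ gives $\|K\|=O_P(r)$. Also $\sum_jb_j\le\operatorname{tr}S=O_P(p)$.

In both cases the upper bound in (b) holds, and

$$
\|K\|_F^2=O_P(r(1+r)),\qquad\|V\|=O_P(1+r). \tag{16}
$$

Lemmas 1 and 6 now give the two loading bounds in (a). Align $\hat\Lambda$ with $A$ and put $\Delta=A-\hat\Lambda$. Then

$$
|\tilde d_j-W_{jj}|=|K_{jj}|\le2S_{jj}^{1/2}\|\Delta_j\| . \tag{17}
$$

By Cauchy–Schwarz, the average of the right side over $j$ is $O_P(n^{-1/2})$. By (14), so is the average of $|W_{jj}-d_j|$. This completes (a).

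For the lower bound in (b), put $Q=\hat Y-\hat E\hat\Psi$. Then $V-\hat D=\hat Y^\top Q+Q^\top\hat E\hat\Psi$. By (5),

$$
\|V-\hat D\|_F^2\le4\|V\|\sum_jb_j .
$$

Lemma 6(d) holds along every sequence of indices. Hence $\mathbb P(\sum_{k\ne j}W_{kj}^2<cr)\to0$ uniformly in $j$. By Markov's inequality, whp at least half of these sums are at least $cr$. So the off-diagonal part of $W$ has squared Frobenius norm at least $cpr/2$ whp.

By (16), $\|K\|_F^2=o_P(pr)$, because $(1+r)/p\to0$. Therefore $\sum_jb_j\ge c'pr/\|V\|$ whp for some $c'>0$, and (16) proves (b).

The "if" part of (c) was shown above. If $r$ is bounded away from zero along a subsequence, then (a) and (b) show that $p^{-1}\sum_j(d_j-\hat d_j)$ does not tend to zero in probability. ∎

## 6. Proof of Theorem 2

Keep $\Delta=A-\hat\Lambda$. We will show that in each of the three cases

$$
\chi_j:=n\|\Delta_j\|^2+\|Ke_j\|^2/r=o_P(1). \tag{18}
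$$

**Step 1: (18) suffices.** The expansions (2) follow from (18), (17) and Lemma 6(c).

In the tall regime, work on the event that $(A,W)$ is regular. Lemma 4 and (11) give

$$
c\Big\{\Big(\sum_{k\ne j}W_{kj}^2\Big)^{1/2}-\|Ke_j\|\Big\}\le b_j^{1/2}\le C\delta .
$$

With Lemma 6, this proves both bounds on $b_j$.

Put $G_j=(D+d_jI)^{-1}$. Lemma 4 and (11) also give, in Euclidean norm,

$$
Re_j=G_j(W+K-\hat D)e_j+O(\delta^2). \tag{19}
$$

If $r\to0$, then the vectors $(R_{kj})_{k\ne j}$ and $(W_{kj}/(d_j+d_k))_{k\ne j}$ differ in norm by $o_P(\sqrt r)$. Now $b_j=\sum_{k\ne j}\hat d_kR_{kj}^2$ and $\|\hat D-D\|=o_P(1)$. Lemma 6(d) with $w_k=d_k/(d_j+d_k)^2$ proves (3).

**Step 2: case (i).** By Theorem 1 and (16),

$$
\frac1p\sum_j\chi_j=O_P\Big(\frac{1+r}\ell+\frac{1+r}p\Big)=o_P(1).
$$

By concavity and bounded convergence, $u_n:=p^{-1}\sum_j\mathbb E\min(\chi_j,1)\to0$. Take

$$
\mathcal J_n=\{j:\mathbb E\min(\chi_j,1)\le\sqrt{u_n}\}.
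$$

This set has at least $(1-\sqrt{u_n})p$ elements, and (18) holds along every sequence in it.

**Step 3: reduction of cases (ii) and (iii).** Both cases lie in the tall regime, because $r\le M_0p^2/(n\ell)$. Work on the regular event. We have

$$
Ke_j=A\Delta_j+\Delta A^\top P_Ae_j-\Delta\Delta_j .
$$

By Lemmas 1 and 4, the second term has norm at most $C\delta\|P_Ae_j\|$. The third has norm at most $C\ell^{-1}\|A\Delta_j\|$. If $cI\preceq G\preceq CI$, then $\|P_AGA\Delta_j\|\ge c\|A\Delta_j\|$. Hence, for every such $G$,

$$
\|Ke_j\|+\sqrt\ell\|\Delta_j\|\le C\big(\|P_AGKe_j\|+\delta\|P_Ae_j\|\big). \tag{20}
$$

Put $\Lambda'=\Lambda S_f^{1/2}$. Since $\|\Xi\|=O_P(1)$ and $\ell\to\infty$, whp $A^\top A\succeq\frac14\Lambda'^\top\Lambda'$. Thus

$$
\|P_Ae_j\|=\|(A^\top A)^{-1/2}(\Lambda_j'+\Xi_j)\|\le2\sqrt{h_j}+O_P(n^{-1/2}).
$$

Because $ph_j=o(\ell)$, it follows that

$$
\delta\|P_Ae_j\|=o_P(\sqrt{\ell/n}). \tag{21}
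$$

Recall that $\ell/n\le M_0r$. By (20) and (21), to prove (18) it is enough to find one such $G$ with

$$
\|P_AGKe_j\|=o_P(\sqrt{\ell/n}). \tag{22}
$$

**Step 4: case (ii).** Take $G=G_j$. Since $R\hat\Lambda=0$, we have $RA=R\Delta$, so $\|P_AR\|\le C\delta^2$. Applying $P_A$ to (19) gives

$$
\|P_AGKe_j\|\le\|P_AG(W-D)e_j\|+C\delta\|P_Ae_j\|+C\delta^2 .
$$

Now $\|P_A-P_\Lambda\|\le\|\Xi\|/\sigma_m(A)$. By Lemma 6(a), the first term on the right is therefore at most

$$
\|P_\Lambda G(W^0-D)e_j\|+O_P(r).
$$

For deterministic $w$, the centred variable $w^\top(W^0-D)e_j$ has variance at most $C\|w\|^2/n$. Since $P_\Lambda G$ is deterministic, bounded and of rank $m$, the last display is $O_P(n^{-1/2}+r)$.

The assumption $p^2=o(n\ell)$ says exactly that $r=o(\sqrt{\ell/n})$. Together with (21), this proves (22).

**Step 5: case (iii).** Here $\delta$ need not be small, so we use a sign symmetry in place of an expansion. Let $\Theta=I-2e_je_j^\top$. We claim that, for every regular pair,

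$$
\|K(\Theta A,W)-K(A,W)\|_F\le C\delta\|P_Ae_j\| . \tag{23}
$$

Let $w$ be the unit vector in the direction of $(I-P_A)e_j$, and put $Q=\Theta(I-2ww^\top)$. Then $Q$ is orthogonal, $QA=\Theta A$, and

$$
\|Q-I\|_F=2\|ww^\top-e_je_j^\top\|_F=2\sqrt2\|P_Ae_j\| .
$$

Let $(B,\hat D,T)$ be the solution for $(A,W)$. Write $K=K(A,W)$ and $K'=K(\Theta A,W)$. Apply Lemma 5 with the solution for $(\Theta A,W)$ as the first triple and $(QB,\hat D,T)$ as the second. Then

$$
L=QKQ^\top-K',\qquad V_1-V_2=K'-K,\qquad(T-I)P_{QB}=R(Q-I)P_BQ^\top .
$$

Hence $\eta\le(2\|K\|+\|R\|)\|Q-I\|_F$, and Lemma 4 proves (23).

The loss (1) is invariant under changing the sign of one variable. By uniqueness,

$$
K(A,\Theta W\Theta)=\Theta K(\Theta A,W)\Theta .
$$

Condition on an $A$ that satisfies its two regularity conditions. Fix a unit vector $u$ in its column space, and put $\phi(W)=u^\top K(A,W)e_j$. We have $\Theta e_j=-e_j$ and $\|\Theta u-u\|\le2\|P_Ae_j\|$. So (23) gives

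$$
|\phi(W)+\phi(\Theta W\Theta)|\le C\delta\|P_Ae_j\| . \tag{24}
$$

Now use (15). On the set of $U$ for which $M^{-1}I\preceq W\preceq MI$, we have $\|U\|\le C\sqrt n$. So $U\mapsto W$ is $Cn^{-1/2}$-Lipschitz on that set in Frobenius norm. By (13), so is $U\mapsto\phi(W)$.

Extend the latter to a function $g$ of all $U$ with the same Lipschitz constant. Then $\operatorname{Var}g(U)\le C/n$. Since $U\Theta$ and $U$ have the same law,

$$
\mathbb E\{g(U)-g(U\Theta)\}^2\le C/n ,
$$

uniformly in $A$. The set above is invariant under $U\mapsto U\Theta$ and has probability tending to one. Therefore $\phi(W)-\phi(\Theta W\Theta)=O_P(n^{-1/2})$.

Combine this with (24), and let $u$ run over an orthonormal basis of the column space of $A$. We obtain

$$
\|P_AKe_j\|\le C\delta\|P_Ae_j\|+O_P(n^{-1/2}).
$$

By (21), this proves (22) with $G=I$. ∎

## 7. Proof of Theorem 3

Uniqueness and the lower bound on $\hat d_j$ follow from Lemmas 3, 5 and 6(b).

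For the second claim, let $H=(W/d)^{1/2}=(U^\top U/n)^{1/2}$. Put $\kappa_n=\mathbb EH_{jj}=p^{-1}\mathbb E\operatorname{tr}H$. By the Marchenko–Pastur theorem [15], the expected spectral distribution of $W/d$ converges weakly to $\mathrm{MP}_{r_0}$. Its mean is at most one, so $\sqrt x$ is uniformly integrable and $\kappa_n$ has the stated limit. That limit is below one by Jensen's inequality.

The Araki–Yamagami inequality [16] states that

$$
\|(U^\top U)^{1/2}-(U'^\top U')^{1/2}\|_F\le\sqrt2\|U-U'\|_F .
$$

Hence $\operatorname{Var}H_{jj}\le2/n$.

Apply Lemma 5 with the MDFA solution as the first triple and $(A,\kappa_n^2dI,H/\kappa_n)$ as the second. Then $V_2=W$, so the first term of $\eta$ vanishes. The second term is at most $C$ on the regular event, because $P_A$ has rank $m$. The third has expected square at most $Cp/n$. Thus $\|\hat D-\kappa_n^2dI\|_F=O_P(1)$. ∎

## 8. Proof of Theorem 4

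Take $\Lambda^0=\Lambda$. Let $J$ index the rows in which $\hat\Lambda$ or $\Lambda$ is nonzero, so $|J|\le2s$. Put

$$
\delta_J=\|(W-D)_{JJ}\|,\qquad\rho_J=\|(A-\Lambda)_J\|_F,\qquad t_J=\operatorname{dist}(A_J,B_J).
$$

There are at most $\exp(2na_s^2)$ index sets of size $\min(2s,p)$. For each, apply Davidson–Szarek to the corresponding columns of $U$, and Gaussian concentration to the corresponding rows of $\Xi$. Also $\|\Lambda(S_f^{1/2}-I)\|_F=O_P(\sqrt{s/n})$. A union bound gives

$$
\max_{|J'|\le2s}(\delta_{J'}+\rho_{J'})=O_P(a_s). \tag{25}
$$

In particular, $\sigma_m(A_J)^2\ge\ell/2$ whp.

The matrix $\hat\Lambda$ is at least as close to $B$ as every rotation of $\Lambda$. All these matrices vanish outside $J$. Therefore

$$
\|(B-\hat\Lambda)_J\|_F\le\operatorname{dist}(B_J,\Lambda_J)\le\rho_J+t_J,\qquad\operatorname{dist}(\hat\Lambda,\Lambda)\le2(\rho_J+t_J). \tag{26}
$$

It remains to bound $t_J$. By passing to subsequences, it suffices to treat the next two cases with $\gamma=1/2$. We keep $\gamma$ general for use in the lower bound.

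**Upper bound when $r>\gamma$.** If $r=O(1)$, Lemma 2 with the index set $[p]$ gives $\|K\|=O_P(1)$.

If $r\to\infty$, apply Lemma 2 with the set $J$. By (25), $\nu=O_P(1)$. For $j\notin J$ we have $A_j=\Xi_j$, so $\zeta^2=O_P((\log p)/\ell)=O_P(1)$.

In either case $\|K_{JJ}\|=O_P(1)$, and Lemma 1 gives $t_J=O_P(\ell^{-1/2})$.

**Upper bound when $r\le\gamma$.** Here $\rho=\|A-\Lambda\|_F$ is $O_P(\sqrt r)$. It is also at most $\|\Xi\|_F+o_P(1)$, so $\rho\le M$ whp for a suitable $M$. Lemmas 3 and 4 give

$$
\|R\|+\sqrt\ell\operatorname{dist}(A,B)=O_P(\sqrt r). \tag{27}
$$

Restricting (7) to $J$ gives

$$
T_{JJ}\hat\Lambda_J=B_J,\qquad T_{JJ}\hat D_{JJ}T_{JJ}=W'+K_{JJ},\qquad W':=W_{JJ}-R_{JJ^c}\hat D_{J^cJ^c}R_{J^cJ}.
$$

By (26), these submatrices satisfy (6) and (7) with $\rho_J$ in place of $\rho$. A second application of Lemma 4 yields

$$
t_J\le C\ell^{-1/2}(\delta_J+\rho_J+\|R\|^2)=O_P\big((a_s+r)\ell^{-1/2}\big).
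$$

Together with (25) and (26), this proves the upper bound.

**Lower bound.** Put $\theta=r/\sqrt\ell=o(r)$. The hypotheses give $\delta_J+\rho_J=o_P(\theta)$ and $t_J=O_P(\theta)$. They also force $p\to\infty$.

By (15), $\sum_{k\ne j}nW_{kj}^2/(d_kW_{jj})$ is chi-squared with $p-1$ degrees of freedom. Its exponential lower tail and a union bound show that $\min_j\sum_{k\ne j}W_{kj}^2\ge cr$ whp. For $j\in J$, deleting the terms with $k\in J$ loses at most $\delta_J^2=o_P(r)$.

Since $\|A_{J^c}\|\le M$ and the rows of $B$ are bounded, (27) gives

$$
\max_{j\in J}\|K_{J^cj}\|\le C\operatorname{dist}(A,B)=o_P(\sqrt r).
$$

The rows of (11) indexed by $J^c$ now show that $\min_{j\in J}b_j\ge cr$ whp.

For $j\in J$ we have $\hat d_j=W_{jj}+K_{jj}-b_j$ and $|K_{jj}|\le Ct_J=o_P(r)$. Hence, whp and with a smaller $c$,

$$
\hat D_{JJ}\preceq W_{JJ}-crI .
$$

Let $u=\hat\Lambda/\|\hat\Lambda\|$, which is supported on $J$. The upper bound gives $\|\hat\Lambda\|=\sqrt\ell+o_P(1)$. Since $Ru=(B-\hat\Lambda)/\|\hat\Lambda\|$, the bounds (6), (26) and (27) give

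$$
\|Ru\|^2=O_P(r/\ell),\qquad\|(Ru)_J\|=O_P(r/\ell).
$$

Therefore, whp,

$$
u^\top Ku=u^\top(\hat D-W)u+2u^\top\hat DRu+u^\top R\hat DRu\le-cr/2 .
$$

The vector $\hat\Lambda$ is the nearest point to $B$ on the line it spans, so $u^\top B=\|\hat\Lambda\|$. The last display thus says that $\|\hat\Lambda\|^2-(u^\top A)^2\ge cr/2$. Also $\|\hat\Lambda\|+|u^\top A|\le3\sqrt\ell$ whp. Hence

$$
\operatorname{dist}(\hat\Lambda,\Lambda)\ge\|\hat\Lambda\|-|u^\top A|-\rho_J\ge c\theta/6-o_P(\theta).\qquad∎
$$

## 9. A complement for fixed dimension

In this section only, we use Terada's assumptions. The dimension is fixed, the data have finite fourth moments, and $D\succ0$. The matrix $\Lambda$ is lower triangular with positive diagonal. It satisfies the Anderson–Rubin condition: after any row is deleted, two disjoint row submatrices of rank $m$ remain. The ingredients of the following argument are classical.

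**Proposition.** Terada's normality theorem holds without assuming that the Hessian is nonsingular, and without restricting the parameters to a compact set.

*Proof.* Let $(\dot\Lambda,\dot D)$ be a direction with $\dot\Lambda$ lower triangular and $\dot D$ diagonal. Put $\dot\Sigma=\dot\Lambda\Lambda^\top+\Lambda\dot\Lambda^\top+\dot D$.

At the true covariance $\Sigma$, the transport map is $I$, and its derivative solves $\dot T\Sigma+\Sigma\dot T=-\dot\Sigma$. The gradient of the loss is $I-T$, so the Hessian form is

$$
-\langle\dot T,\dot\Sigma\rangle=2\operatorname{tr}(\dot T\Sigma\dot T).
$$

This is positive unless $\dot\Sigma=0$.

Suppose $\dot\Sigma=0$. For each $j$, the Anderson–Rubin condition provides $v,w\in\ker\Lambda^\top$ with $v_j=w_j=1$ whose supports meet only at $j$. Thus $\dot d_j=v^\top\dot\Sigma w=0$.

Let $L$ and $\dot L$ be the top $m\times m$ blocks of $\Lambda$ and $\dot\Lambda$. Then $L^{-1}\dot L$ is both lower triangular and skew-symmetric, so $\dot L=0$. The first $m$ columns of $\dot\Sigma=0$ now give $\dot\Lambda L^\top=0$, so $\dot\Lambda=0$. The Hessian is therefore positive definite.

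An unconstrained minimiser satisfies $d_{\rm BW}(\hat\Sigma,\Sigma)\le2d_{\rm BW}(S,\Sigma)\to0$ almost surely. Its parameters are thus bounded, and every limit point is an $m$-factor decomposition of $\Sigma$. By [4, Theorem 5.1], the Anderson–Rubin condition makes that decomposition unique up to rotation.

In the triangular normalisation, the minimiser therefore converges to the truth. It is eventually also a minimiser over any compact parameter set that contains the truth in its interior, and Terada's theorem applies. ∎

## References

1. G. Sočan, *The incremental value of minimum rank factor analysis*, PhD thesis, University of Groningen, 2003.
2. J. de Leeuw, Least squares optimal scaling of partially observed linear systems, in *Recent Developments on Structural Equation Models*, Kluwer, 2004.
3. Y. Terada, Statistical properties of matrix decomposition factor analysis, arXiv:2403.06968.
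4. T. W. Anderson and H. Rubin, Statistical inference in factor analysis, *Proc. Third Berkeley Symposium*, vol. V, 1956.
5. N. Yamashita, A Bures–Wasserstein formulation of matrix decomposition structural equation modeling, arXiv:2608.03183.
6. J. Bai and K. Li, Statistical analysis of factor models of high dimension, *Ann. Statist.* 40 (2012).
7. B. Poignard and Y. Terada, Sparse factor models of high dimension, arXiv:2307.05952.
8. J. Fan, Y. Yan and Y. Zheng, When can weak latent factors be statistically inferred?, arXiv:2407.03616.
9. A. Montanaro, On the distinguishability of random quantum states, arXiv:quant-ph/0607011.
10. K. Adachi and N. T. Trendafilov, Some mathematical properties of the matrix decomposition solution in factor analysis, *Psychometrika* 83 (2018).
11. S. Tu, R. Boczar, M. Simchowitz, M. Soltanolkotabi and B. Recht, Low-rank solutions of linear matrix equations via Procrustes flow, *ICML*, 2016.
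12. R. Bhatia, T. Jain and Y. Lim, On the Bures–Wasserstein distance between positive definite matrices, *Expo. Math.* 37 (2019).
13. R. Vershynin, Spectral norm of products of random and deterministic matrices, *Probab. Theory Related Fields* 150 (2011); arXiv:0812.2432.
14. K. R. Davidson and S. J. Szarek, Local operator theory, random matrices and Banach spaces, in *Handbook of the Geometry of Banach Spaces*, vol. I, 2001.
15. V. A. Marchenko and L. A. Pastur, Distribution of eigenvalues for some sets of random matrices, *Math. USSR-Sb.* 1 (1967).
16. H. Araki and S. Yamagami, An inequality for Hilbert–Schmidt norm, *Comm. Math. Phys.* 81 (1981).
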